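\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{From Peaks of a Broken Line to Quantitative Recurrence\\
and the Lagrange Spectrum of Interval Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boshernitzan and Delecroix proved that every Lebesgue measure preserving map $T$ of
$[0,1)$ satisfies $\liminf n|T^nx-x|\le 1/\sqrt5$ almost everywhere. We give a
self-contained proof of about one page, which consists in deleting the local maxima of
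a broken line. The same idea proves their theorem on the bottom of the Lagrange spectrum
of interval exchanges, without translation surfaces and with a gap that does not depend
on the number of intervals.
\end{abstract}

\section{Introduction}

\subsection{Recurrence rates and Hurwitz's constant}
For a map $T\colon[0,1)\to[0,1)$ and a point $x$, the \emph{recurrence rate} is
\[
r(T,x)=\liminf_{n\to\infty}\ n\,|T^nx-x|.
\]
Hurwitz's theorem \cite{Hurwitz} on rational approximation says that for a rotation this
rate is at most $1/\sqrt5$ at every $x\neq0$. Equality holds for the rotation by the
golden ratio $\phi=(1+\sqrt5)/2$, and this largest value is isolated among the rates of
rotations. Throughout, $\mu$ is the Lebesgue measure, and we use the identities
\[
\phi=1+\phi^{-1},\qquad \phi+\phi^{-1}=\sqrt5 .
\]

\subsection{Two theorems of Boshernitzan and Delecroix}
Boshernitzan \cite{Bo93} showed that $r(T,x)\le1$ almost everywhere for every map that
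preserves $\mu$. The optimal constant was found in \cite{BD}. Our main purpose is to
give a short proof of this result.

\begin{theorem}[{\cite[Theorem 2]{BD}}]\label{thm:rec}
If $T\colon[0,1)\to[0,1)$ is measurable and preserves $\mu$, then
$r(T,x)\le1/\sqrt5$ for $\mu$-almost every $x$.
\end{theorem}

The second theorem of \cite{BD} concerns \emph{interval exchange transformations}
(i.e.t.s). Let $d\ge1$, let $\pi$ be a permutation of $\{1,\dots,d+1\}$, and let
$\lambda_1,\dots,\lambda_{d+1}>0$ have sum $\ell$. The map $T=T_{\pi,\lambda}$ cuts
$[0,\ell)$ into consecutive half-open intervals of lengths $\lambda_i$ and rearranges
them by translations, the $i$-th one going to position $\pi(i)$. Let $S$ be the set of
the $d$ cut points, or \emph{singularities}. The \emph{Keane condition} requires that
$T^nS\cap S=\emptyset$ for all $n\ge1$. When it holds, the points of
$S\cup T^{-1}S\cup\dots\cup T^{-(n-1)}S$ cut $[0,\ell)$ into $dn+1$ intervals. If
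$\eps_n$ is the least of their lengths, the \emph{Lagrange constant} of $T$ is
\[
L(T)=\limsup_{n\to\infty}\frac{\ell}{n\eps_n}.
\]
The finite values of $L(T)$, for fixed $d$, form the \emph{Lagrange spectrum} $\cL_d$.

\begin{theorem}\label{thm:lag}
For every $d\ge1$,
\[
\cL_d\cap\Big[0,\ d\sqrt5+\frac1{40}\Big]=\big\{d\sqrt5\big\}.
\]
If $\pi(1)=d+1$ and $\lambda=(\phi,1,\dots,1)$, then $T_{\pi,\lambda}$ satisfies the
Keane condition and has Lagrange constant $d\sqrt5$.
\end{theorem}

This contains \cite[Theorem 3]{BD}, where $1/40$ is replaced by $\eps_0/d$ for an
unspecified $\eps_0>0$. The isolated minimum had been found before by Hurwitz for $d=1$
and by Ferenczi \cite{Fe} for $d=2$. Hubert, Marchese and Ulcigrai \cite{HMU} had proved
that $\inf\cL_d\ge\frac\pi2d$.

Theorem~\ref{thm:rec} is proved in Sections~\ref{sec:pack} and~\ref{sec:rec}, which use
no outside result. Theorem~\ref{thm:lag} is proved in Section~\ref{sec:iet}, where we
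quote the standard criteria for minimality and unique ergodicity of i.e.t.s.

\subsection{Further comments}

\subsubsection*{The packing problem}
As in \cite{BD}, we deduce Theorem~\ref{thm:rec} from a packing inequality for the
region $|xy|<1$. The first such inequality is due to Smith \cite{Smith}, whose thesis we
know through \cite{BD}. Von Wolff obtained the optimal density by the method of domains
of action (see the account in \cite{Da}). The proof in \cite{BD} follows Smith in
bounding the areas of triangles whose sides have slopes of both signs. It produces these
triangles by an $L^\infty$-Delaunay triangulation, whose boundary must then be compared
with the convex hull. (The shortcut through Oler's inequality for the norm
$(|x|+|y|)/2$, suggested in \cite[Remark 7]{BD}, gives only the constant $1/2$, as the
lattice spanned by $(1,\pm1)$ shows.)

We keep the bound on triangles and dispense with that construction. The observation is
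that a local maximum of a broken line always spans a triangle of the required kind with
its two neighbours. Removing vertices one at a time is a familiar way to triangulate
monotone polygons \cite{GJPT}. Our computation of the area bound is modelled on the
classical proof of Hurwitz's theorem by Farey mediants \cite[Chapter 1]{Niven}.

\subsubsection*{The dynamical arguments}
The passage from packing to recurrence in \cite{BD} uses induced maps, Kac's lemma, the
ergodic theorem and the Lebesgue density theorem. Here it is one integration and a
covering by intervals.

For Theorem~\ref{thm:lag} we take from \cite{BD} the idea that $2d$ triangles of nearly
minimal total area must all be nearly golden. We find these triangles directly from $T$
and $T^{-1}$, and need no surfaces, quadrangulations or Ferenczi--Zamboni induction. The
gap improves because we bound the \emph{sum} of the errors over all triangles. Two other
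devices are borrowed. Step~1 of Proposition~\ref{prop:rigid} is the usual connectedness
argument for Rauzy graphs. The use of Galois conjugation in Lemma~\ref{lem:galois} goes
back to Boshernitzan \cite{Bo88}, and the integral appearing there is McMullen's Galois
flux \cite{Mc}.

\section{A packing problem in $\R^2$}\label{sec:pack}

Let $r>0$. A subset of $\R^2$ is \emph{$r$-separated} if $|x-x'|\,|y-y'|\ge r$ for any
two distinct points $(x,y)$ and $(x',y')$ in it. The following bound is the first
inequality of \cite[Theorem 15]{BD}, with the same error term.

\begin{theorem}\label{thm:pack}
A finite $r$-separated set $\Gamma\subset[0,W]\times[0,H]$ satisfies
\[
\#\Gamma\le\frac{WH}{r\sqrt5}+\sqrt{\frac{2WH}{r}}+1 .
\]
\end{theorem}

\subsection{Peaks}
A \emph{peak} is a triangle with vertices
\[
(x-u,\ y-a),\qquad (x,\ y),\qquad (x+v,\ y-b),\qquad\text{where } u,v,a,b>0 .
\]
Replacing it by its mirror image if necessary, we always name the parameters so that
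$a\le b$.

\begin{lemma}\label{lem:peak}
If the vertices of a peak $\Delta$ are $r$-separated and $z=\max(u/v,\ 1+v/u)$, then
\[
2\area(\Delta)\ \ge\ r\,(z+1/z)\ \ge\ r\sqrt5 .
\]
\end{lemma}

\begin{proof}
By hypothesis $a\ge r/u$, $b\ge r/v$ and $b-a\ge r/(u+v)$. Twice the area is $ub+va$, and
\[
ub+va\ge r\Big(\frac uv+\frac vu\Big),\qquad
ub+va=(u+v)a+u(b-a)\ge r\Big(\frac{u+v}u+\frac u{u+v}\Big).
\]
This is the first inequality. If $u/v<\phi$ then $1+v/u>\phi$. Hence $z\ge\phi$, which
gives the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pack}}
The points of $\Gamma$ have distinct abscissas and distinct ordinates. Join them from
left to right by a broken line. After turning the rectangle upside down if necessary,
the area between this line and the bottom side is at most $WH/2$.

As long as some vertex has two neighbours and is higher than both, delete it and join
the neighbours. This removes a peak from the region under the line, so the area drops by
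at least $r\sqrt5/2$. There are therefore at most $WH/(r\sqrt5)$ deletions.

The remaining line consists of a descent followed by an ascent, either of which may be
empty. So the widths $w_i$ and heights $h_i$ of its $k$ edges satisfy $\sum w_i\le W$
and $\sum h_i\le2H$. By the Cauchy--Schwarz inequality,
\[
k\sqrt r\le\sum_{i=1}^k\sqrt{w_ih_i}\le\sqrt{2WH}.
\]
Adding the $k+1$ remaining vertices to the deleted ones gives the theorem. \qed

\section{Recurrence in the interval}\label{sec:rec}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
For rational numbers $r>1/\sqrt5$ and $\delta>0$, let
\[
E=E_{r,\delta}=\big\{x:\ n\,|T^nx-x|\ge r\ \text{ for all $n\ge1$ such that }
|T^nx-x|\le\delta\big\}.
\]
If $r(T,x)>r$, then $x$ is not periodic and $n|T^nx-x|<r$ for only finitely many $n$, so
$x\in E_{r,\delta}$ for small $\delta$. It is thus enough to show that $\mu(E)=0$.

Let $V$ be an interval of length at most $\delta$. For every $x$, the points $(T^nx,n)$
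with $0\le n<N$ and $T^nx\in E\cap V$ lie in $V\times[0,N]$. They are $r$-separated:
given two of them, apply the definition of $E$ to the earlier one. By
Theorem~\ref{thm:pack},
\[
\sum_{n=0}^{N-1}1_{E\cap V}(T^nx)\le\frac{N\mu(V)}{r\sqrt5}+\sqrt{\frac{2N\mu(V)}r}+1 .
\]
The integral of the left side is $N\mu(E\cap V)$. Dividing by $N$ and letting
$N\to\infty$, we get $\mu(E\cap V)\le\mu(V)/(r\sqrt5)$. Now $E$ can be covered by
countably many such intervals, of total length arbitrarily close to $\mu(E)$. Hence
$\mu(E)\le\mu(E)/(r\sqrt5)$. Since $r\sqrt5>1$, this forces $\mu(E)=0$.
\end{proof}

\section{Lagrange constants of interval exchanges}\label{sec:iet}

In this section $T$ is an exchange of $d+1$ intervals satisfying the Keane condition. We
write $c=\liminf n\eps_n\le\ell/d$ and $L=L(T)=\ell/c$. Two classical facts will be used.
\begin{itemize}
\item[(K)] Every forward orbit of $T$ is dense (Keane \cite{Keane}).
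\item[(U)] If $c>0$, then $\mu/\ell$ is the only $T$-invariant probability measure
(Boshernitzan \cite{Bo85}, Veech \cite{Veech}).
\end{itemize}
In the situation of (U), $\mu$ is ergodic and the Birkhoff averages of any step function
converge uniformly. Indeed, return times to short intervals are long. So any weak limit
of the empirical measures of longer and longer orbit segments has no atoms, is therefore
invariant, and equals $\mu/\ell$.

We shall treat $T$ and $T^{-1}$ together. The map $T$ moves both its first and its last
interval, since otherwise the first or the last singularity would lie in $TS$. In
particular $0=T\beta_0$ for some $\beta_0\in S$. The singularities of $T^{-1}$ are then
$T^2\beta_0$ and the points $T\beta$ with $\beta\in S\setminus\{\beta_0\}$, so $T^{-1}$
also satisfies the Keane condition.

\subsection{From interval exchanges to peaks}
Say that $x$ has \emph{age} $t(x)=k\ge0$ if $T^kx\in S$, and put $t(0)=t(\ell)=-1$. By
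the Keane condition this is unambiguous, and there are $d$ points of each age $k\ge0$. A
\emph{cell of order $n$} is an open interval $J=(x,y)$ between consecutive points of age
less than $n$. We set
\[
w(J)=y-x,\qquad h(J)=|t(x)-t(y)|\le n,\qquad m(J)=t(x)+t(y).
\]
The cells of order $n$ are the maximal open intervals $J$ such that each of
$J,TJ,\dots,T^{n-1}J$ lies in one exchanged interval. Hence $T^n$ translates them onto
the cells of order $n$ of $T^{-1}$, and the two maps have the same $\eps_n$. By (K)
applied to $T^{-1}$, the largest length of a cell of order $n$ tends to $0$.

\begin{lemma}\label{lem:cell}
Every cell $J$ is a translate of an interval whose endpoints have ages $k$ and $k+h(J)$,
with $k\in\{-1,0\}$. As $n\to\infty$, we have $h(J)\to\infty$ and $w(J)h(J)\ge c-o(1)$,
uniformly over the cells of order $n$.
\end{lemma}

\begin{proof}
Let $j$ be the smaller age of an endpoint of $J$. If $j\le0$, take $J$ itself. Otherwise
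the closure of $J$ lies in a cell of order $j$, and we take $T^jJ$. It follows that
$w(J)\ge\eps_{h(J)+1}$. Since $w(J)\to0$, the other two assertions follow.
\end{proof}

For large $n$, the $d$ points of age $n$ fall in distinct cells of order $n$, because no
cell of order $n+1$ has $h=0$. If such a point $p$ cuts the cell $(x,y)$, then
\[
(x,t(x)),\qquad (p,n),\qquad (y,t(y))
\]
are the vertices of a peak. Its sides have widths $w(J)$ and heights $h(J)$, where $J$
is the cut cell or one of its two pieces. Let $\cP_n$ be the family of $2d$ peaks
obtained in this way from $T$ and from $T^{-1}$.

\begin{lemma}\label{lem:total}
The total area of the peaks in $\cP_n$ tends to $\ell$.
\end{lemma}

\begin{proof}
Primes will refer to $T^{-1}$, and sums are over the cells $J$ of order $n$. The signed
area under the broken line through the points $(x,t(x))$ with $t(x)<n$ is
$A_n=\frac12\sum w(J)m(J)$. The total area of $\cP_n$ is therefore
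$(A_{n+1}+A'_{n+1})-(A_n+A'_n)$.

Follow an endpoint of $J$, of age $k$, along the intervals $J,TJ,\dots,T^nJ$. After
$k+1$ steps it is an endpoint of one of the intervals exchanged by $T^{-1}$, so its age
$t'$ is $0$ or $-1$. Each further step raises $t'$ by one. This is because $T$ moves its
first and last intervals, and no point with $t'\ge0$ belongs to $S$. Adding over the two
endpoints, we find
\[
m(J)+m'(T^nJ)=2n-\theta(J),
\]
where $\theta(J)\in\{2,3,4\}$ depends on the interval $J$ but not on $n$. Thus
\[
A_n+A'_n=n\ell-\tfrac12\sum\theta(J)w(J).
\]
From order $n$ to order $n+1$ only $d$ cells change, so the last sum changes by $o(1)$.
\end{proof}

Define the \emph{defect} of a peak by $\sigma(\Delta)=|\log u-\log(\phi v)|$. Since
$(u+v)/\phi=\phi^{-1}u+\phi^{-2}(\phi v)$ is a weighted mean of $u$ and $\phi v$,
\begin{equation}\label{eq:three}
\text{the logarithms of $u$, \ $\phi v$ \ and \ $(u+v)/\phi$ \ differ pairwise by at most
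$\sigma(\Delta)$.}
\end{equation}

\begin{corollary}\label{cor:defect}
If $L<\infty$, then
$\displaystyle\limsup_{n\to\infty}\sum_{\Delta\in\cP_n}\sigma(\Delta)\le6\,(L-d\sqrt5)$.
In particular $L\ge d\sqrt5$.
\end{corollary}

\begin{proof}
The number $z$ of Lemma~\ref{lem:peak} is at least $\phi e^{\sigma/3}$. This is clear if
$u\ge\phi v$. Otherwise, by convexity,
$1+v/u=\phi(\phi^{-1}+\phi^{-2}e^\sigma)\ge\phi e^{\sigma/\phi^2}$, and $\phi^2<3$.
Using $e^s\ge1+s$, we obtain
\[
z+1/z\ge\phi e^{\sigma/3}+\phi^{-1}e^{-\sigma/3}\ge\sqrt5+\sigma/3 .
\]
By Lemmas~\ref{lem:peak} and~\ref{lem:cell}, each $\Delta\in\cP_n$ satisfies
$2\area(\Delta)\ge(c-o(1))(\sqrt5+\sigma(\Delta)/3)$. Sum over the $2d$ peaks. By
Lemma~\ref{lem:total} the left side tends to $2\ell=2cL$.
\end{proof}

\subsection{Interval exchanges with lengths in $\Z[\phi]$}
Write $\xi^*$ for the Galois conjugate of $\xi\in\Z[\phi]$. Thus $\phi^*=-1/\phi$, and
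$|\xi\xi^*|\ge1$ when $\xi\ne0$.

\begin{lemma}\label{lem:galois}
Suppose that all $\lambda_i\in\Z[\phi]$, and put
$\kappa=\big|\int_0^\ell(Tx-x)^*\,dx\big|$. Then $L\le\kappa$, and
$|w(J)^*|/h(J)\to\kappa/\ell$ as $n\to\infty$, uniformly over the cells of order $n$.
\end{lemma}

\begin{proof}
Let $g$ be the step function $(Tx-x)^*$, and let $J$ be a cell of large order $n$. By
Lemma~\ref{lem:cell}, $w(J)=\pm(y-x)$, where $t(y)$ is $h(J)$ or $h(J)-1$, and both $x$
and $T^{t(y)}y$ lie in the finite set $S\cup\{0,\ell\}$. Telescoping along the orbit of
$y$ gives
\[
|w(J)^*|=\Big|\sum_{0\le k<h(J)}g(T^ky)\Big|+O(1).
\]
In particular $1/w(J)\le|w(J)^*|=O(n)$, so $c>0$ and (U) applies. The uniform
convergence of the Birkhoff averages of $g$ gives the stated limit. Then
$1/w(J)\le(\kappa/\ell+o(1))\,n$, and so $L\le\kappa$.
\end{proof}

\subsection{At the bottom of the spectrum, lengths are powers of $\phi$}

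\begin{proposition}\label{prop:rigid}
Suppose that $L\le d\sqrt5+1/40$. After rescaling $[0,\ell)$, for all large $n$ the
lengths of the cells of order $n$ are integer powers of $\phi$, and the peaks of $\cP_n$
have defect $0$.
\end{proposition}

\begin{proof}
Let $\eta=0.16$, so that $6/40<\eta$ and $3\eta<\log\phi=0.481\ldots$ By
Corollary~\ref{cor:defect} there is $n_0$ such that the defects in $\cP_n$ add up to at
most $\eta$ for each $n\ge n_0$. Below, $n\ge n_0$, and $x$ lies outside the orbits of
the singularities.

\medskip\noindent\textbf{Step 1: the lengths are nearly in golden ratios.}
Let $w_n(x)$ be the length of the cell of order $n$ containing $x$. We have
$w_n(x)=w_{n+1}(x)$ except on $2d$ cells of order $n+1$, where these two numbers are
widths of sides of one peak of $\cP_n$. The same holds for $w_n(Tx)$ and $w_{n+1}(x)$,
because they are the lengths of the cells of $T^{-1}$, of orders $n$ and $n+1$, that
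contain $T^{n+1}x$. In particular
\begin{equation}\label{eq:invariant}
\mu\{x:\ w_n(Tx)\ne w_n(x)\}\longrightarrow0 .
\end{equation}
By (K) an orbit visits every cell. So the lengths of any two cells $J,K$ of order $n$
are joined by a chain in which consecutive terms are widths of sides of one peak of
$\cP_n$. A shortest such chain uses each peak at most once. By \eqref{eq:three},
\begin{equation}\label{eq:near}
\dist\big(\log w(J)-\log w(K),\ \Z\log\phi\big)\le\eta .
\end{equation}

\medskip\noindent\textbf{Step 2: comparison with exact golden weights.}
We give every cell $J$ of order at least $n_0$ a weight $\nu(J)$ that is an integer
power of $\phi$. Let $\rho_n$ be the function equal to $\nu(J)/w(J)$ on each cell $J$ of
order $n$, and put $\omega_n=\log(\max\rho_n/\min\rho_n)$. By \eqref{eq:near} we can
choose the weights of order $n_0$ so that $\omega_{n_0}\le2\eta$. Whenever a cell $J$ is
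cut into pieces of lengths $u$ and $v$, named as in the corresponding peak, give them
the weights $\nu(J)/\phi$ and $\nu(J)/\phi^2$ respectively. These add up to $\nu(J)$.

Suppose that $\omega_n\le2\eta$. A difference of two values of $\log\rho_n$ is within
$\eta$ of a multiple of $\log\phi$, by \eqref{eq:near}. This multiple must be $0$,
because $3\eta<\log\phi$. So in fact $\omega_n\le\eta$. On a cut cell, \eqref{eq:three}
shows that the value of $\log\rho_n$ and the two values of $\log\rho_{n+1}$ differ
pairwise by at most the defect of its peak. Elsewhere $\rho_{n+1}=\rho_n$. Hence
$\omega_{n+1}\le\omega_n+\eta\le2\eta$. By induction, $\omega_n\le\eta$ for all
$n\ge n_0$. In particular, cells of the same order and the same length have the same
weight.

\medskip\noindent\textbf{Step 3: the weights are proportional to the lengths.}
Since weights are additive, $(\rho_n)$ is a martingale. It is bounded because
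$\omega_n\le\eta$, so it converges in $L^1$ to a function $\rho$ with
$\int_J\rho=\nu(J)$ for every weighted cell $J$. By \eqref{eq:invariant} and Step~2,
$\rho_n\circ T=\rho_n$ outside a set whose measure tends to $0$. Thus $\rho\circ T=\rho$
almost everywhere, and $\rho$ is constant by (U). After multiplying all lengths by this
constant, $w(J)=\nu(J)$. Each defect in $\cP_n$ is now a multiple of $\log\phi$ and is
at most $\eta$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
Suppose that $L\le d\sqrt5+1/40$, and rescale as in Proposition~\ref{prop:rigid}. This
does not change $L$. Each $\lambda_i$ is a sum of lengths of cells, hence lies in
$\Z[\phi]$. Lemma~\ref{lem:galois} applies to $T$ and to $T^{-1}$, with the same
$\kappa\ge L>0$. For their cells of large order $|w(J)^*|=1/w(J)$, and therefore
$w(J)h(J)\to\ell/\kappa$. For large $n$ every peak of $\cP_n$ has $u=\phi v$, so
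\[
2\area(\Delta)=ub+va=\phi\,vb+\phi^{-1}ua\longrightarrow\sqrt5\,\ell/\kappa .
\]
Lemma~\ref{lem:total} now gives $\kappa=d\sqrt5$. Since $d\sqrt5\le L\le\kappa$, we
conclude that $L=d\sqrt5$.

Finally let $\pi(1)=d+1$ and $\lambda=(\phi,1,\dots,1)$. Then $Tx-x=d$ on $[0,\phi)$,
and $Tx-x\in\Z-\phi$ on $[\phi,\phi+d)$. The singularities lie in the second interval
and in $\Z+\phi$. So for $\beta\in S$ and $n\ge1$ we have $T^n\beta\in\Z-j\phi$ for some
$j\ge0$, which proves the Keane condition. The function $(Tx-x)^*-(Tx-x)$ equals $0$ on
$[0,\phi)$ and $\sqrt5$ on $[\phi,\phi+d)$, while $\int_0^\ell(Tx-x)\,dx=0$. Hence
$\kappa=d\sqrt5$, and $L=d\sqrt5$ by Corollary~\ref{cor:defect} and
Lemma~\ref{lem:galois}.
\end{proof}

\end{document}
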